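# Sharp error bounds for the Barnes G-function and for all multiple gamma functions with positive periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an additive error $O(N^{-1/2})$, the best constant in the first-omitted-term bound for the asymptotic series of $\log G(z+1)$ in the closed right half-plane. We then extend the remainder formula and the error bounds to Barnes multiple gamma functions of every order and with arbitrary positive periods. We find the asymptotically best constant valid for all orders and periods at once. We also prove Berry's smoothing law, uniformly in the periods.

## 1. Known results and new results

Throughout, $\theta=\arg z$ and $\mathbb H=\{z\neq0:\Re z\ge0\}$.

### 1.1 The G-function

Ferreira and López [FL] obtained the expansion
$$\log G(z+1)=\tfrac14z^2+z\log\Gamma(z+1)-\left(\tfrac12z(z+1)+\tfrac1{12}\right)\log z-\log A+\sum_{n=1}^{N-1}t_n(z)+R_N(z),$$
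where $A$ is the Glaisher–Kinkelin constant and
$$t_n(z)=\frac{B_{2n+2}}{2n(2n+1)(2n+2)z^{2n}}.$$
Let $C_N=\sup_{\mathbb H}|R_N/t_N|$.

Nemes [N1] proved that $|R_N/t_N|$ is at most $1$ for $|\theta|\le\pi/4$ and at most $|\csc2\theta|$ for $\pi/4<|\theta|<\pi/2$. He also proved $C_N\le\frac12\sqrt{e(2N+5/2)}$. His later work ([N2], together with the terminant bounds in [N3, App. B] and [N4, App. B]) gives the best bound I know of:
$$C_N\le\min\left\{\tfrac12\sqrt{e(2N+\tfrac32)},\ 1+\tfrac12\chi(2N)\right\},\qquad \chi(p)=\frac{\sqrt\pi\,\Gamma(\frac p2+1)}{\Gamma(\frac{p+1}2)}>\sqrt{\frac{\pi p}2}.\tag{1}$$
He showed in [N2] that (1) is sharp to leading order as $N\to\infty$.

Define
$$\Phi_p(\theta)=\begin{cases}1,&|\theta|\le\pi/4,\\ \min\{|\csc2\theta|,\sqrt{1+\pi p/8}\},&\pi/4<|\theta|\le\pi/2,\\ \sqrt{\pi p/2}\,|\sin\theta|^{-p}+\Phi_p(\pi-|\theta|),&\pi/2<|\theta|<\pi.\end{cases}$$

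**Theorem 1.** For every $N\ge1$,
$$\tfrac12\sqrt{\pi N+3}<C_N\le\tfrac12\sqrt{\pi N+4}.$$
Moreover, $|R_N(z)|\le\Phi_{2N}(\theta)|t_N(z)|$ for $|\theta|<\pi$.

The upper bound is strictly smaller than (1) for every $N$. It exceeds $C_N$ by less than $1/(4\sqrt{\pi N})$, whereas (1) exceeds $C_N$ by $1+o(1)$.

| $N$ | bound (1) | Theorem 1 |
|---|---|---|
| 1 | 1.542 | $1.239<C_N<1.337$ |
| 10 | 3.822 | $2.933<C_N<2.976$ |
| 100 | 9.873 | $8.904<C_N<8.919$ |

### 1.2 Multiple gamma functions

Let $r\ge1$ and $\omega\in(0,\infty)^r$. Put
$$\Omega=\prod_j\omega_j,\qquad \bar\omega=\frac12\sum_j\omega_j,\qquad \lambda=\frac{2\pi}{\max_j\omega_j}.$$
As in [R], let $\log\Gamma_r(w)=\partial_s\zeta_r(0,w)$, where $\zeta_r(s,w)$ is the continuation of $\sum_{k\in\mathbb N_0^r}(w+k\cdot\omega)^{-s}$. Write
$$f(t)=\prod_{j=1}^r\frac1{2\sinh(\omega_jt/2)}=\sum_{k\ge0}(-1)^kc_kt^{2k-r}.$$
Barnes's expansion, in the centred variable, is
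$$\log\Gamma_r(z+\bar\omega)=\sum_{k=0}^{n-1}T_k(z)+\mathcal R_n(z),\qquad |\theta|<\pi,$$
where
$$T_k(z)=(-1)^kc_k\,\frac{\partial}{\partial s}\,\frac{\Gamma(s+2k-r)}{\Gamma(s)\,z^{s+2k-r}}\bigg|_{s=0}.$$
We always assume $p:=2n-r\ge1$. Then $T_n(z)=(-1)^nc_n(p-1)!\,z^{-p}$. The case $\omega=(1,1)$ is Barnes's original series for $G$, because
$$\log\Gamma_2(z+1)=\zeta'(-1)+\tfrac z2\log2\pi-\log G(z+1).$$

For general periods the expansion is known with $O$-estimates [KO, R, AK]. For the double gamma function with unit periods, sign and monotonicity properties of the remainder are also known [KP]. To my knowledge, no bound by the first omitted term was known for general order and periods.

Let $Y_1,\dots,Y_r$ be independent logistic random variables with $\mathbb P(Y_j>y)=(1+e^{2\pi y/\omega_j})^{-1}$. Set
$$Y=\sum_jY_j,\qquad \rho(y)=\frac{\mathbb E(Y-y)_+^r}{r!\,\Omega}>0,\qquad C(p,\omega)=\sup_{\mathbb H}|\mathcal R_n/T_n|.$$

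**Theorem 2.** The following hold for all $r$, $\omega$ and $p=2n-r\ge1$.

(a) For $\Re z>0$,
$$\mathcal R_n(z)=\frac{2(-1)^n}{z^p}\int_0^\infty\frac{y^{p-1}\rho(y)}{1+y^2/z^2}\,dy.$$
For $z>0$ we have $0<\mathcal R_n(z)/T_n(z)<1$.

(b) For $|\theta|<\pi$ we have $|\mathcal R_n(z)|\le\Phi_{p+2r-1}(\theta)\,|T_n(z)|$.

(c) We have
$$\sqrt{\tfrac\pi8\left(p-\tfrac16\right)}\le C(p,\omega)\le\min\left\{\sqrt{1+\tfrac\pi8(p+2r-1)},\ 1+\chi(p/2)\right\}.$$

None of the factors in (b) and (c) depends on the periods. By (c), $C(p,\omega)\sim\sqrt{\pi p/8}$ whenever $r=o(p)$. When the order is unrestricted, a larger constant appears.

**Theorem 3.** Let $\kappa=1-\min_{x>0}\frac{\sin x}x=1.21723\ldots$. As $p\to\infty$,
$$\sup_{r\equiv p\ (\mathrm{mod}\ 2)}\ \sup_{\omega\in(0,\infty)^r}C(p,\omega)\sim\sqrt{\frac{\kappa\pi p}8}.$$

We shall see that $\rho$ continues analytically to $\Re y>0$. The Stokes jump across $\theta=\pi/2$ is
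$$S(z):=\mathcal R_n(z)-(-1)^r\mathcal R_n(-z)=2\pi i^{r+1}\rho(-iz),\qquad0<\theta<\pi.\tag{2}$$

**Theorem 4.** Fix $r$ and $L>0$. Suppose that $\bigl|p-\lambda|z|\bigr|\le L$ and $|\theta-\frac\pi2|\le L|\lambda z|^{-1/2}$. Then, as $|\lambda z|\to\infty$,
$$\frac{\mathcal R_n(z)}{S(z)}=\frac12+\frac12\operatorname{erf}\left(\left(\theta-\frac\pi2\right)\sqrt{\frac{|\lambda z|}2}\right)+O\left(|\lambda z|^{-1/2}\right).$$
The implied constant depends only on $r$ and $L$.

This is Berry's law [B], with no Diophantine or separation condition on the periods. It concerns the jump as a whole. It does not resolve the smaller exponentials one at a time, as [N1] does for $G$.

Two ideas are borrowed. Writing a remainder as an average of terminants is the method of [N2, N3]. The link between Barnes functions and logistic densities goes back to Ruijsenaars [R]; see also [DKMV].

## 2. Preliminaries

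Let $\xi_p$ denote a gamma variable with density $y^{p-1}e^{-y}/\Gamma(p)$, where $p>0$. Dingle's basic terminants are
$$\Lambda_p(w)=w^pe^w\Gamma(1-p,w),\qquad\Pi_p(w)=\tfrac12\left(\Lambda_p(we^{\pi i/2})+\Lambda_p(we^{-\pi i/2})\right).$$
We have $\Lambda_p(w)=\mathbb E(1+\xi_p/w)^{-1}$ for $|\arg w|<\pi$, and $\Pi_p(w)=\mathbb E(1+\xi_p^2/w^2)^{-1}$ for $\Re w>0$. It follows directly that
$$\Lambda_p'=(1+p/w)\Lambda_p-1,\qquad\Lambda_p=1-(p/w)\Lambda_{p+1}.\tag{3}$$

We use the following known bounds [N3, App. B], where $\phi=\arg w$.

* **(T1)** $|\Lambda_p(w)|\le1+\chi(p)$ for $|\phi|\le\pi$. In particular, $\Pi_p$ is bounded on $\mathbb H$.
* **(T2)** $|\Pi_p(w)|\le1$ for $|\phi|\le\pi/4$, and $|\Pi_p(w)|\le|\csc2\phi|$ for $\pi/4<|\phi|<\pi/2$.
* **(T3)** $|\Pi_p(w)|\le\sqrt{\pi p/2}\,|\sin\phi|^{-p}+|\Pi_p(we^{\mp\pi i})|$ for $\pi/2<\pm\phi<\pi$.

**Lemma 5.** Let $X>0$ be a random variable such that $\log X$ has a continuous density $\varphi$. Suppose that $F(z)=\mathbb E(1+X^2/z^2)^{-1}$ extends from $\Re z>0$ to a bounded continuous function on $\mathbb H$. Then $\Im F(iy)=\frac\pi2\varphi(\log y)$ for $y>0$, and
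$$\sup_{\mathbb H}|F|=\sup_{y>0}|F(iy)|\le1+\frac12\int_0^\infty|\mathbb EX^{it}|\,dt.$$

*Proof.* The two suprema agree by the Phragmén–Lindelöf principle and conjugate symmetry.

Put $z=iye^{-i\varepsilon}$ and $\eta=\log y-\log X-i\varepsilon$. Then
$$\frac1{1+X^2/z^2}=\frac1{2\eta}+\frac12\left(1+\coth\eta-\frac1\eta\right).$$
The last summand is bounded for $|\Im\eta|\le1$ and lies in $(0,1)$ for real $\eta$. The imaginary part of $1/(2\eta)$ is $\pi/2$ times the Poisson kernel. Also $1/\eta=i\int_0^\infty e^{-it\eta}dt$, so $|\mathbb E\eta^{-1}|\le\int_0^\infty|\mathbb EX^{it}|\,dt$. Take expectations and let $\varepsilon\downarrow0$. ∎

## 3. A new terminant inequality and the proof of Theorem 1

**Proposition 6.** For real $p\ge2$ and $w\in\mathbb H$,
$$|\Pi_p(w)|^2\le1+\frac{\pi p}8.$$
Consequently, by (T2) and (T3), $|\Pi_p(w)|\le\Phi_p(\arg w)$ for $|\arg w|<\pi$.

*Proof.* For $y>0$ write
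$$P_p(y)=2\Pi_p(iy)=a_p(y)+iv_p(y),\qquad b_p(y)=\Lambda_p(y),$$
with $a_p,v_p$ real. We omit the subscript when it is $p$. By Lemma 5, $v_p(y)=\pi y^pe^{-y}/\Gamma(p)$, and it suffices to prove
$$|P(y)|^2\le K:=4+\pi p/2.$$
Let $h(y)=y-p-p\log(y/p)\ge0$. From (3),
$$(e^hP)'=2be^h,\qquad (e^h(a-b))'=e^h,\qquad P_p(y)=2+\frac{p(p+1)}{y^2}P_{p+2}(y).\tag{4}$$

*Step 1: bounds for $b$.* With $Q=y/(y+\xi_p)$ we have $b=\mathbb EQ$ and
$$0\le(y+p)b-y=yb'=\mathbb E[Q(1-Q)]\le b(1-b)\le\tfrac14.$$
Hence
$$\frac y{y+p}\le b\le\frac{y+1/4}{y+p},\qquad\frac{yb'}b\le1-b\le\frac p{y+p}.\tag{5}$$

*Step 2: the value at $y=p$.* Continue the formula $\Lambda_p(w)=w\int_1^\infty e^{-w(\tau-1)}\tau^{-p}d\tau$ to $w=pe^{\pi i}$. Use the steepest descent path $\tau=\phi\cot\phi-i\phi$, $0<\phi<\pi$. With $s=1-\phi\cot\phi$ and $g=s+\log(\phi/\sin\phi)$, this gives
$$a(p)-b(p)=\Re\Lambda_p(pe^{\pi i})=\int_0^\infty pe^{-pg}\,\frac{ds}{dg}\,dg.$$
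Since $\phi s'=\phi^2+s^2-s$ and $g'=s'+s/\phi$,
$$\frac{ds}{dg}=\frac{\phi s'}{\phi s'+s}=1-\frac s{\phi^2+s^2}.$$
The Taylor series $s=\phi^2/3+\cdots$ has nonnegative coefficients, so $\phi s'\ge2s$ and $\phi^2\le3s$. Thus
$$\frac23\le\frac{ds}{dg}\le1-\frac1{3+s}\le\frac23+\frac g9.$$
By (5), $\frac12\le b(p)\le\frac12+\frac1{8p}$. Using Stirling's inequalities for $v_p$, we obtain for all $p>0$
$$\frac76\le a_p(p)\le\frac76+\frac1{4p},\qquad\frac\pi2\left(p-\frac16\right)\le v_p(p)^2\le\frac{\pi p}2.\tag{6}$$
By (4), it follows that $a_p(y)>0$ for $y\ge p$.

*Step 3: the range $y<p$.* If $a(y)\ge0$, then (4) gives $|P(y)|\le|P(p)|$. The point $y=p$ is covered by Step 5.

If $a(y)<0$, then (4), together with $b>0$ and $a(p)-b(p)>0$, gives
$$|a(y)|\le e^{-h(y)}\int_y^pe^{h(t)}dt.$$
For $t<p$, Taylor's formula gives $2h(t)\le p(p-t)^2/t^2=p\,h'(t)^2$. So $1-e^{-2h}\le p\,h'^2$, which is equivalent to
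$$e^h\le-\frac d{dt}\sqrt{p(e^{2h}-1)}.$$
Therefore $a^2\le p(1-e^{-2h})$. Since $v^2\le\frac{\pi p}2e^{-2h}$, we get $|P|^2\le\pi p/2<K$.

*Step 4: a convexity estimate for $y\ge p$.* Put
$$q=p+2,\qquad\delta=y-p,\qquad I(y)=e^{h(y)-h(q)},\qquad J(y)=\int_q^y2b(t)I(t)\,dt.$$
Then $IP=P(q)+J$. As $J$ is increasing, we may regard $I^2$ as a function of $J$. Differentiation gives
$$\frac{d(I^2)}{dJ}=\frac{h'I}b,\qquad\frac12\frac{d^2(I^2)}{dJ^2}=\frac{p+\delta^2-\delta\,yb'/b}{(2yb)^2}.\tag{7}$$
We claim that the last quotient is at least $1/(p+4.4)$.

Let $\varepsilon=p/(y+p)\in(0,\frac12]$ and $d=\delta-\varepsilon/2$. By (5), the numerator is at least $p-\frac1{16}+d^2$, and
$$0<2yb\le p+(2-\varepsilon)\delta+\tfrac12(1-\varepsilon).\tag{8}$$

If $\varepsilon\ge\frac13$, we use that the right side of (8) is at most $p+\frac58+(2-\varepsilon)d$. By Cauchy–Schwarz and $p\ge2$,
$$\frac{(2yb)^2}{p-\frac1{16}+d^2}\le\frac{(p+\frac58)^2}{p-\frac1{16}}+\frac{25}9<p+4.4.$$

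If $\varepsilon\le\frac13$, then $\varepsilon\delta=p(1-2\varepsilon)\ge\frac23\ge\frac12(1+\varepsilon)$. So the right side of (8) is at most $p+2d$, and the same ratio is at most $p^2/(p-\frac1{16})+4<p+4.4$.

This proves the claim. Taylor's formula at $J=0$ and (7) now give
$$I^2\ge1+\frac{2J}{q\,b(q)}+\frac{J^2}{p+4.4}\qquad(y\ge p).\tag{9}$$

*Step 5: conclusion for $y\ge p$.* Put $t=1/q\in(0,\frac14]$ and $\mu=p(p+1)/q^2=(1-t)(1-2t)$. By (4) and (6),
$$a(q)\le\bar a:=2+\mu\left(\tfrac76+\tfrac t4\right)=\tfrac{19}6-\tfrac{13}4t+\tfrac{19}{12}t^2+\tfrac12t^3,\qquad v(q)^2\le\frac{\pi\mu^2}{2t}.$$
Since $0<Ia=a(q)+J\le\bar a+J$, inequality (9) yields
$$I^2(K-|P|^2)\ge D_0+2D_1J+D_2J^2,$$
where
$$D_0=K-\bar a^2-\frac{\pi\mu^2}{2t},\qquad D_1=\frac K{q\,b(q)}-\bar a,\qquad D_2=\frac K{p+4.4}-1.$$

The quantity $D_2$ increases with $p$, so $D_2\ge(4+\pi)/6.4-1>0.11$. Next,
$$D_0=4+\tfrac\pi2(4-13t+12t^2-4t^3)-\bar a^2\ge0.255+0.16t-1.75t^2>0.18.$$
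Here we dropped the terms of degree at least three. Their sum is at least $0.84t^3+0.74t^4-1.59t^5-0.25t^6>0$.

To bound $D_1$, apply (5) with $p+1$ in place of $p$:
$$\frac q{2p+3}\le b_{p+1}(q)\le\frac{q+1/4}{2p+3}\le\frac q{2p+5/2}.$$
Since $b(q)=1-(p/q)b_{p+1}(q)$, it follows that
$$2-3t+\tfrac{12}5t^2\le2-\frac{3t}{1+t}\le\frac1{b(q)}\le2-\frac{5t}{2+t}\le2-\tfrac{20}9t.$$
Multiplying by $K/q=\frac\pi2+(4-\pi)t$ and subtracting $\bar a$, we get
$$-0.026+0.25t-0.39t^2\le D_1\le-0.025+1.48t-3.49t^2.$$
Hence $|D_1|<0.14$, and $D_1^2<0.0196<0.18\cdot0.11<D_0D_2$. The quadratic in $J$ is therefore positive, so $|P|^2<K$. ∎

**Proof of Theorem 1.** By [N1, Theorem 1.1], for $\Re z>0$,
$$R_N(z)=\frac{(-1)^N}{2\pi^2z^{2N}}\int_0^\infty\frac{y^{2N-1}\operatorname{Li}_2(e^{-2\pi y})}{1+y^2/z^2}\,dy.$$
Put $p=2N$ and $q=p+2$. Expanding the dilogarithm and continuing analytically, as in [N2], gives
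$$\frac{R_N(z)}{t_N(z)}=\frac1{\zeta(q)}\sum_{k\ge1}\frac{\Pi_p(2\pi kz)}{k^q},\qquad|\theta|<\pi.$$
The upper bounds follow from Proposition 6.

For the lower bound take $z=iq/(2\pi)$, and keep $t,\mu$ as in Step 5. By (4) and Step 2, $a_p(kq)\ge2$ and $v_p(kq)>0$ for all $k\ge1$. Using (4) and (6) for the term $k=1$, we obtain
$$4C_N^2\ge\left(2+\frac{7\mu}{6\zeta(q)}\right)^2+\frac{\pi\mu^2(q-\frac16)}{2\zeta(q)^2}\ge4+\frac D{\zeta(q)^2},$$
where $D=(2+\frac76\mu)^2-4+\frac\pi2\mu^2q-\frac\pi{12}\mu^2$. In the last term use $\mu^2\le\mu\le1-\frac52t$. Expanding, with $t\le\frac14$, gives
$$D\ge\pi N-0.52-1.1t+5.6t^2>\pi N-0.58.$$

For $N=1$ we have $(\pi-0.58)/\zeta(4)^2>2.18>\pi-1$. For $N\ge2$, dividing $\pi N-0.58$ by $\zeta(q)^2$ lowers it by at most
$$2\pi N(\zeta(q)-1)\le2\pi N\,4^{2-N}(\zeta(6)-1)<0.22.$$
In both cases $4C_N^2>\pi N+3$. ∎

## 4. Proof of Theorem 2

Let $\sigma_j(y)=\omega_j^{-1}(1+e^{2\pi y/\omega_j})^{-1}$. Euler's beta integral gives
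$$\mathbb Ee^{tY_j}=\frac{\omega_jt/2}{\sin(\omega_jt/2)}\quad(|\Re t|<\lambda),\qquad\int_{\mathbb R}e^{ty}\sigma_j(y)\,dy=\frac1{2\sin(\omega_jt/2)}\quad(0<\Re t<\lambda).\tag{10}$$
Comparing two-sided Laplace transforms shows that
$$\rho(y)=\int_y^\infty\sigma(x)\,dx,\qquad\sigma=\sigma_1*\dots*\sigma_r.$$
Each $\sigma_j$ is log-concave. Convolution preserves log-concavity, so $\sigma$ and $\rho$ are log-concave too.

By (10), $f(t)=\mathbb E\cos(tY)/(\Omega t^r)$, so $c_n=\mathbb EY^{2n}/(\Omega\,(2n)!)$. Since $Y$ is symmetric, for $\Re s>0$ we have
$$M(s):=\int_0^\infty y^{s-1}\rho(y)\,dy=\frac{\Gamma(s)\,\mathbb E|Y|^{s+r}}{2\Omega\,\Gamma(s+r+1)}.\tag{11}$$
In particular, $T_n(z)=2(-1)^nM(p)z^{-p}$.

**Part (a).** For $\Re z>0$ and $\Re s>r$,
$$\zeta_r(s,z+\bar\omega)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-zt}f(t)\,dt.$$
Subtract $n$ terms of the Laurent series of $f$, continue to $s=0$ and differentiate. This gives
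$$\mathcal R_n(z)=\int_0^\infty e^{-zt}\Big(f(t)-\sum_{k<n}(-1)^kc_kt^{2k-r}\Big)\frac{dt}t.$$

Let $e_0(x)=\cos x$ and $e_{k+1}(x)=\int_0^xe_k$. The Taylor remainder of the cosine after $n$ terms is $(-1)^ne_{2n}$. Since $2n=(p-1)+(r+1)$, Cauchy's formula for repeated integrals gives
$$t^{-r-1}e_{2n}(t|Y|)=\int_0^\infty\frac{(|Y|-y)_+^r}{r!}\,e_{p-1}(ty)\,dy.$$
Taking expectations,
$$\mathcal R_n(z)=2(-1)^n\int_0^\infty e^{-zt}\int_0^\infty\rho(y)\,e_{p-1}(ty)\,dy\,dt.$$
Fubini's theorem applies because $|e_k(x)|\le x^k/k!$. Finally,
$$\int_0^\infty e^{-zt}e_{p-1}(ty)\,dt=\frac{y^{p-1}z^{-p}}{1+y^2/z^2},$$
which proves the formula in (a).

From now on, let $X$ have density $y^{p-1}\rho(y)/M(p)$ on $(0,\infty)$. Then
$$F(z):=\frac{\mathcal R_n(z)}{T_n(z)}=\mathbb E\frac1{1+X^2/z^2}\qquad(\Re z>0),$$
and this lies in $(0,1)$ for $z>0$.

**Part (b).** The key is the following positivity property.

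**Lemma 7.** Let $m=2r-1$. There is a positive measure $\nu$ on $[\lambda,\infty)$ such that
$$\rho(y)=y^m\int e^{-uy}\,d\nu(u)\qquad(y>0).$$

*Proof.* For $y>0$,
$$\frac1{1+e^y}=\sum_{k\ge0}\int_{2k+1}^{2k+2}ye^{-uy}\,du,\qquad\frac1{1+e^{-y}}=\sum_{k\ge0}\int_{2k}^{2k+1}ye^{-uy}\,du.$$
The density of $\xi_2/u$ is $u^2ye^{-uy}$. So on the whole real line, $\sigma_j(y)\,dy$ is a mixture of the laws of $v\xi_2$, $v\in\mathbb R$, with respect to a positive $\sigma$-finite measure.

Let $\xi^{(1)},\dots,\xi^{(r)}$ be independent copies of $\xi_2$. Their sum $\Sigma$ has the law of $\xi_{2r}$ and is independent of the vector $(\xi^{(j)}/\Sigma)_j$. Also
$$\sum_jv_j\xi^{(j)}=\Sigma\cdot\sum_jv_j\frac{\xi^{(j)}}\Sigma.$$
By Tonelli's theorem, $\sigma(y)\,dy$ is therefore a positive mixture of the laws of $v\xi_{2r}$, $v\in\mathbb R$. On $y>0$ only $v>0$ contributes. Thus $\sigma(y)=y^m\int e^{-uy}d\nu_0(u)$ for almost all $y>0$, where $\nu_0$ is a positive measure on $(0,\infty)$.

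Now $y^{-m}\int_y^\infty x^me^{-ux}dx$ is a positive linear combination of the functions $y^{-k}e^{-uy}$, $0\le k\le m$. Each of these is the Laplace transform of a positive measure. Integrating against $\nu_0$ produces $\nu$.

By (10), $\int_0^\infty e^{ty}\rho(y)\,dy<\infty$ for every $t<\lambda$. Hence $\nu$ has no mass below $\lambda$. ∎

Define
$$d\varpi(u)=\frac{\Gamma(p+m)}{M(p)}\,u^{-p-m}\,d\nu(u).$$
By Lemma 7, $\varpi$ is a probability measure, and for $\Re z>0$
$$F(z)=\int\Pi_{p+m}(uz)\,d\varpi(u).\tag{12}$$
Since $p+m\ge2$, Proposition 6 bounds the integrand by $\Phi_{p+m}(\theta)$. So (12) continues analytically to $|\theta|<\pi$, and (b) follows. In the same way, every other bound for $\Pi_{p+m}$ that depends only on the argument applies to $F$. Note also that $F$ satisfies the hypotheses of Lemma 5.

**Part (c).** The first upper bound follows from (b).

For the second, (10) and the product formula for $\sinh$ give $\mathbb Ee^{itY}=\mathbb Ee^{-t^2V}$. Here $V=\sum_{j=1}^r\sum_{k\ge1}(\omega_j/2\pi k)^2E_{jk}$, with independent standard exponential variables $E_{jk}$. Thus $Y$ has the law of $\sqrt{2V}$ times an independent standard normal variable. By (11) and the duplication formula,
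$$M(s)=\text{const}\cdot\Gamma\!\left(\frac s2\right)\frac{\Gamma(\frac{s+1}2)}{\Gamma(\frac{s+r+2}2)}\,\mathbb E(4V)^{(s+r)/2}.$$
The quotient of gamma functions is a constant multiple of a beta integral. Since $\mathbb EX^{it}=M(p+it)/M(p)$, we conclude that
$$X^2\overset{d}{=}\xi_{p/2}\,V'\tag{13}$$
for some $V'>0$ independent of $\xi_{p/2}$. Hence $F(z)=\mathbb E\Lambda_{p/2}(z^2/V')$, and (T1) gives $|F|\le1+\chi(p/2)$ on $\mathbb H$.

For the lower bound, let $y_0>0$ maximise $y^p\rho(y)$. Then $\rho'(y_0)/\rho(y_0)=-p/y_0$, and log-concavity gives $\rho(y)\le\rho(y_0)e^{p-py/y_0}$. Therefore $M(p)\le y_0^p\rho(y_0)e^pp^{-p}\Gamma(p)$. By Lemma 5 and (6),
$$\Im F(iy_0)=\frac{\pi y_0^p\rho(y_0)}{2M(p)}\ge\frac{v_p(p)}2\ge\sqrt{\frac\pi8\left(p-\frac16\right)}.\qquad∎$$

## 5. Proof of Theorem 3

**Tilting.** For $0<c<\lambda$ put $x_j=c\omega_j/2\in(0,\pi)$. Let $W_j$ be independent variables with densities proportional to $e^w\sigma_j(w/c)$. By (10), for $s$ near $0$,
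$$\mathbb Ee^{sW_j}=\frac{\sin x_j}{\sin((1+s)x_j)}.$$
So $W_j$ has mean $\alpha_j=-x_j\cot x_j$ and variance $\beta_j=x_j^2/\sin^2x_j$. Its fourth cumulant is $6\beta_j^2-4x_j^2\beta_j$. Consequently,
$$|\alpha_j|\le\sqrt{\beta_j},\qquad\frac{\alpha_j}{\beta_j}=-\frac{\sin2x_j}{2x_j}\le\kappa-1,\qquad\mathbb E(W_j-\alpha_j)^4\le9\beta_j^2.\tag{14}$$

As $c$ runs from $0$ to $\lambda$, the sum $\sum\alpha_j$ increases from $-r$ to $\infty$. Choose $c$ so that $\sum\alpha_j=p$. Put $W=\sum W_j$ and $Z=(W-p)/\sqrt p$. Then $Z$ has mean zero and a log-concave density.

Let $\psi_p$ be the characteristic function of $\sqrt p\,\log(cX/p)$. We have
$$sM(s)=\int_0^\infty y^s\sigma(y)\,dy=\text{const}\cdot c^{-s}\,\mathbb E[W_+^se^{-W}].$$
Therefore
$$\psi_p(\tau)=\frac p{p+i\tau\sqrt p}\cdot\frac{\mathbb Eg_{p,\tau}(Z)}{\mathbb Eg_{p,0}(Z)},\qquad g_{p,\tau}(y)=\left(1+\frac y{\sqrt p}\right)_+^{p+i\tau\sqrt p}e^{-y\sqrt p}.\tag{15}$$
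For fixed $\tau$, $g_{p,\tau}(y)\to e^{i\tau y-y^2/2}$ locally uniformly. Also $|g_{p,\tau}(y)|\le(1+|y|)e^{-|y|}$ for $p\ge1$. So the convergence holds uniformly on $\mathbb R$ and in $L^1(\mathbb R)$.

**Claim.** Every sequence of parameters $(p,r,\omega)$ with $p\to\infty$ has a subsequence along which $\psi_p$ converges pointwise to a function $\psi$ with $|\psi(\tau)|\le e^{-\tau^2/(2\kappa)}$.

Passing to a subsequence, we may assume that $\operatorname{Var}Z$ either tends to infinity or is bounded.

*Case 1: $\operatorname{Var}Z\to\infty$.* We use a standard fact [LV, §5]. There is an absolute constant $A_0$ such that every log-concave density $\varphi$ on $\mathbb R$ with mean $0$ and variance $1$ satisfies
$$\varphi\le A_0\varphi(0),\qquad|\log(\varphi(y)/\varphi(0))|\le A_0|y|\quad\text{for }|y|\le1/A_0.$$
By rescaling, the density of $Z$ divided by its value at $0$ is bounded by $A_0$ and tends pointwise to $1$. Then (15) gives $\psi(\tau)=e^{-\tau^2/2}$.

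*Case 2: $\sum\beta_j=O(p)$.* Call an index $j$ large if $\beta_j>\sqrt p$, and small otherwise. By (14),
$$\sum_{\rm large}|\alpha_j|\le p^{-1/4}\sum_j\beta_j=o(p),\qquad(\kappa-1)\sum_{\rm small}\beta_j\ge\sum_{\rm small}\alpha_j=p-o(p).$$
Along a subsequence, $p^{-1}\sum_{\rm small}\beta_j\to B$, where $B\ge1/(\kappa-1)$.

Since $p^{-2}\sum_{\rm small}\beta_j^2=O(p^{-1/2})$, Lyapunov's central limit theorem applies to the small indices, by (14). The centred contribution of the large indices to $Z$ has bounded variance, so it is tight. Along a further subsequence, $Z$ thus converges in law to $Z_0+Z_1$, where $Z_0\sim N(0,B)$ and $Z_1$ is independent of $Z_0$.

For each real $x$, completing the square gives
$$\left|\mathbb Ee^{i\tau(Z_0+x)-(Z_0+x)^2/2}\right|=\exp\left(-\frac{B\tau^2}{2(1+B)}\right)\mathbb Ee^{-(Z_0+x)^2/2}.$$
Condition on $Z_1$, and use (15) and $B/(1+B)\ge1/\kappa$. This proves the claim.

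**Upper bound.** By (13), for $p\ge2$,
$$|\psi_p(\tau)|\le\frac{|\Gamma(\frac12(p+i\tau\sqrt p))|}{\Gamma(\frac12p)}=\prod_{k\ge0}\left(1+\frac{p\tau^2}{(p+2k)^2}\right)^{-1/2}.$$
Keeping only the first $p$ factors, we get
$$|\psi_p(\tau)|\le\left(1+\frac{\tau^2}{9p}\right)^{-p/2}\le\frac1{1+\tau^2/18}.$$
Lemma 5 gives $C(p,\omega)\le1+\frac12\sqrt p\int_0^\infty|\psi_p|$. By the claim and dominated convergence, along every sequence of parameters with $p\to\infty$,
$$\limsup\frac{C(p,\omega)}{\sqrt p}\le\frac12\int_0^\infty e^{-\tau^2/(2\kappa)}d\tau=\sqrt{\frac{\kappa\pi}8}.$$

**Lower bound.** The function $-\sin(2x)/(2x)$ attains its maximum $\kappa-1$ at $x_*=2.2467\ldots\in(\pi/2,\pi)$. Take all periods equal to $1$. Choose $r\equiv p\pmod2$ with $p/r\to-x_*\cot x_*>0$.

Then $x_j\to x_*$, and eventually all indices are small. We are in Case 2 with $B=1/(\kappa-1)$ and $Z_1=0$. Hence $\sqrt p\log(cX/p)$ converges in law to $N(0,1/\kappa)$.

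Testing this convergence on short intervals around $0$ shows that the density $\varphi$ of $\log X$ satisfies
$$\sup\varphi\ge(1-o(1))\sqrt{\kappa p/(2\pi)}.$$
By Lemma 5, $C(p,\omega)\ge\frac\pi2\sup\varphi\ge(1-o(1))\sqrt{\kappa\pi p/8}$. ∎

## 6. Proof of Theorem 4

In this section $q=p+m$, with $m=2r-1$. Define
$$\mathcal E_q(w)=\frac{\pi i(-iw)^qe^{iw}}{\Gamma(q)}.$$
The identity $\Pi_q(w)-\Pi_q(we^{-\pi i})=\mathcal E_q(w)$ holds for $w=iy$ by Lemma 5. By analytic continuation it holds for $0<\arg w<\pi$. Lemma 7 continues $\rho$ to the right half-plane, and (12) gives
$$\frac{S(z)}{T_n(z)}=F(z)-F(-z)=\int\mathcal E_q(uz)\,d\varpi(u)=\frac{\pi i(-iz)^p\rho(-iz)}{M(p)}.\tag{16}$$
This proves (2).

We next show that $\varpi$ is concentrated near $\lambda$. Suppose $\omega_1$ is the largest period. Then
$$\sigma_1(y)\le\frac\lambda{2\pi}\log(1+e^{-\lambda y})=\lambda\int_y^\infty\sigma_1.$$
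Convolving with the other $\sigma_j$ gives $\sigma\le\lambda\rho$, and so $pM(p)\le\lambda M(p+1)$. Hence
$$\int\left(1-\frac\lambda u\right)d\varpi(u)=1-\frac{\lambda M(p+1)}{qM(p)}\le\frac mq.\tag{17}$$

Put $w=\lambda z$, so that $q=|w|+O(1)$. Let $H$ denote either $\Pi_q$ or $\mathcal E_q$. In the sector $|\arg w'-\theta|\le q^{-1/2}$ we have $H(w')=O(\sqrt q)$. For $\Pi_q$ this follows from Proposition 6. For $\mathcal E_q$ it follows from
$$|\mathcal E_q(w')|\le v_q(q)(\sin\arg w')^{-q}$$
and (6). Cauchy's estimate then gives $w'H'(w')=O(q)$ on the ray $\arg w'=\theta$. So for $u\ge\lambda$,
$$H(uz)-H(w)=O\left(\min\{\sqrt q,\ q\log(u/\lambda)\}\right)=O\left(q(1-\lambda/u)\right).$$
By (12), (16) and (17),
$$\frac{\mathcal R_n(z)}{T_n(z)}=\Pi_q(w)+O(1),\qquad\frac{S(z)}{T_n(z)}=\mathcal E_q(w)+O(1).$$

Let $\widehat T_q(w')=e^{\pi iq}\Gamma(q)\Gamma(1-q,w')/(2\pi i)$. By the definitions,
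$$\Pi_q(w)=\mathcal E_q(w)\,\widehat T_q(we^{\pi i/2})+\tfrac12\Lambda_q(-iw).$$
Here $|\Lambda_q(-iw)|\le1$, because $\Re(-iw)>0$. Also $|\mathcal E_q(w)|\ge v_q(|w|)\gg\sqrt q$, by Stirling's formula.

Olver [O] proved the following (see also [N1, §4]). When $q-|w|=O(1)$ and $\arg w-\pi/2=O(|w|^{-1/2})$,
$$\widehat T_q(we^{\pi i/2})=\tfrac12+\tfrac12\operatorname{erf}\left(\left(\arg w-\tfrac\pi2\right)\sqrt{|w|/2}\right)+O(|w|^{-1/2}).$$
Dividing the estimate for $\mathcal R_n/T_n$ by the estimate for $S/T_n$ proves the theorem. All implied constants depend only on $r$ and $L$. ∎
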